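\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{corol}[lem]{Corollary}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\cg}{cg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\om}{om}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\crit}{crit}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\sse}{\subseteq}
\newcommand{\tr}{^{\mathsf T}}

\title{Satisfiability and solution clusters\\ for clause-sets of bounded hermitian rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conflict matrix of a clause-set records, for any two clauses, the number of variables in which they clash. Its hermitian rank $h$ is the larger of the numbers of positive and of negative eigenvalues. In 2004 Galesi and Kullmann showed that satisfiability is decidable in polynomial time for $h \le 1$, and they conjectured the same for every bound on $h$. We prove this conjecture, for variables with arbitrary finite domains, and strengthen it in two ways. First, it suffices to bound the \emph{smaller} number $w$ of the two. Second, the space of solutions then has only polynomially many connected components (``clusters''), and a solution in each of them can be found in polynomial time. For size $N$ the running times are $N^{O(h^2)}$ and $N^{O(w^3 \log 2w)}$, and the problem is W[1]-hard in both parameters.

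The method also gives a dichotomy for hereditary classes of conflict graphs: either exponentially many clusters occur, or there are only $N^{O(\log N)}$, all found within that time. In particular, satisfiability of multihitting clause-sets is decidable in quasi-polynomial time, and in polynomial time if the conflict numbers are bounded. Finally we refute Kullmann's conjectured generalisation of the squashed cube theorem.

\medskip\noindent
\textbf{Keywords:} satisfiability problem, generalised clause-sets, conflict matrix, hermitian rank, polynomial time, solution graph, multihitting clause-sets, hypergraph transversals, ordered matchings
\end{abstract}

\section{Introduction}

Two clauses conflict in a variable if they contain clashing literals on it. Counting these variables for all pairs of clauses of a clause-set $F$ gives the \emph{conflict matrix} $\CM(F)$, which is symmetric with zero diagonal. Its non-zero entries are the edges of the \emph{conflict graph} $\cg(F)$. The matrix forgets the lengths of the clauses, and it forgets which variable causes which conflict. We study what it nevertheless determines about the solutions of $F$.

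\subsection{The hermitian rank}

Let $n_+(F)$ and $n_-(F)$ be the numbers of positive and negative eigenvalues of $\CM(F)$, with multiplicities, and let
\[
  h(F) := \max(n_+(F), n_-(F)), \qquad w(F) := \min(n_+(F), n_-(F)).
\]
The first number is the \emph{hermitian rank}. By the theorem of Graham and Pollak \cite{GP}, a boolean clause-set has at least $h(F)$ variables, and Kullmann \cite{Ku03} developed the combinatorics of conflicts from this connection. Galesi and Kullmann \cite[Theorem 13]{GK} decided satisfiability in polynomial time for $h(F) \le 1$. Their Conjecture 15 asserts that this is possible for every fixed bound on $h(F)$. Kullmann's report on non-boolean clause-sets extends both the theorem and the conjecture to arbitrary finite domains \cite[Lemma 2.6.3 and Conjecture 2.7.2]{Ku11}. To our knowledge the conjecture has been open already for $h = 2$. Note that bounding the rank bounds neither the number of variables, nor the entries of $\CM(F)$, nor the number of its different rows.

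We call $w(F)$ the \emph{hyperbolic rank}, since it counts the hyperbolic planes in the associated quadratic form. It can be far smaller than $h(F)$. If $F$ has $m \ge 2$ clauses, any two with exactly one conflict, then $w(F) = 1$ and $h(F) = m-1$.

\subsection{Hypergraph transversals and multihitting clause-sets}

A clause-set is \emph{multihitting} if its conflict graph is complete multipartite, and \emph{bihitting} if there are two parts. Satisfiability of bihitting clause-sets is essentially the problem of deciding whether one hypergraph consists of the minimal transversals of another \cite{GK}. Fredman and Khachiyan \cite{FK} solved that problem in quasi-polynomial time, and Elbassioni, Gajjala and Ray \cite{EGR} recently reached $N^{O(\sqrt{\log N/\log\log N})}$. Conjecture 2.7.1 of \cite{Ku11} proposes polynomial time for all multihitting clause-sets. By a reduction of Kobayashi, Kurita and Wasa \cite{KKW}, this would solve 3-SAT with $n$ variables in time $2^{n^{2/3+o(1)}}$, already if it held for two parts. So one should not expect the conflict graph alone to explain the conjecture of Galesi and Kullmann. The values of the entries have to be used.

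The closest positive results also concern hypergraph transversals. Polynomial time is known if every minimal transversal meets every edge exactly once (Eiter \cite{Ei}), or in boundedly many vertices (Elbassioni and Rauf \cite{ER}), and for bounded VC-dimension (Mary \cite{Ma}). In all these cases one has only positive and negative clauses, and every positive clause clashes with every negative one. Neither property is available to us.

\subsection{Clusters of solutions}

Join two solutions if they differ in exactly one variable. The connected components of this \emph{solution graph} (see \cite{GKMP}) are the \emph{clusters}. We search for all clusters, and this stronger goal simplifies the problem. To move around inside one cluster, we need to know only the clauses which can block a move, the \emph{critical} clauses. All other clauses can be forgotten until the final check.

The search has two stages. In the first stage we guess a few critical clauses, after which the remaining critical clauses have few conflicts with each other. The eigenvalues limit the number of guesses. In the second stage the clauses carry weights. We either remove a fixed fraction of the weight by a choice among boundedly many alternatives, or we decrease the \emph{ordered matching number} of the conflict graph by a choice among polynomially many. This number is at most $w(F)$.

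Several ingredients have precedents. Critical clauses are those of Paturi, Pudl\'ak and Zane \cite{PPZ}. Guessing them is familiar from hypergraph dualisation \cite{BGH,BM}, as is branching on frequent literals \cite{FK}. Splitting a clause into blocks of comparable frequency is in the spirit of \cite{ER}. The reweighting is Clarkson's technique \cite{Cl}, and multiplicative weights are applied to dualisation, in a different way, in \cite{EGR}. Ordered matchings come from Constantinescu and Varbaro \cite{CV}.

\subsection{Overview and main results}

A \emph{cluster cover} of $F$ is a set of solutions which meets every cluster. Computing one decides satisfiability, and the time needed bounds the number of clusters.

\textbf{Section \ref{sec:prelim}} fixes notation, reduces to boolean variables and introduces ordered matchings. \textbf{Section \ref{sec:tools}} provides the tools for the search. In \textbf{Section \ref{sec:bounded}} we compute a cluster cover in time $N^{O(s^2\Delta)}$ if the ordered matching number is at most $s$ and all entries of $\CM(F)$ are at most $\Delta$ (Theorem \ref{thm:bounded}).

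\textbf{Section \ref{sec:rank}} removes the bound on the entries and contains the main results. A cluster cover can be computed
\begin{itemize}
\item in time $N^{O(h^2)}$ if $h(F) \le h$ (Theorem \ref{thm:herm}), which proves the conjecture of Galesi and Kullmann;
\item in time $N^{O(w^3 \log 2w)}$ if merely $w(F) \le w$ (Theorem \ref{thm:hyp}).
\end{itemize}
The exponents must grow with the parameters (Lemma \ref{lem:lower}).

In \textbf{Section \ref{sec:induced}} only the conflict graph is restricted, and Corollary \ref{cor:dich} gives the dichotomy between quasi-polynomially and exponentially many clusters. \textbf{Section \ref{sec:open}} contains the counterexample to Conjecture 2.7.3 of \cite{Ku11} and some open problems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Clause-sets and conflicts}

Every variable $v$ has a finite non-empty domain $\dom(v)$. A \textbf{literal} $(v,a)$ with $a \in \dom(v)$ means ``$v \ne a$'', and a \textbf{clause} is a finite set of literals with distinct variables. A \textbf{generalised clause-set} $F$ is a finite family of $c(F)$ clauses, together with a finite set $\var(F)$ containing all variables that occur. Repeated clauses count as different members. As the size of $F$ we use
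\[
  N := 2 + c(F) + \sum_{v \in \var(F)} |\dom(v)|.
\]
If all domains are $\{0,1\}$, then $F$ is \textbf{boolean}, and $\ol x$ denotes the complement of a literal $x$. A \textbf{solution} is an assignment to all of $\var(F)$ which satisfies every clause.

The \textbf{conflict number} $\cf(C,D)$ is the number of variables which occur in $C$ and in $D$ with different values. So $\CM(F) = (\cf(C,D))_{C,D \in F}$. We identify $G \sse F$ with the subgraph of $\cg(F)$ which it induces, and $\Gamma_G(D)$ is the set of neighbours of $D$ in $G$. The numbers $n_\pm(F)$ are computable in polynomial time. As $n_\pm(F)$ is the largest dimension of a positive resp.\ negative definite subspace, for every real matrix $S$ with $c(F)$ rows we have:
\begin{equation}\label{eq:inertia}
  S\tr \CM(F)\, S \text{ has at most $n_+(F)$ positive and at most $n_-(F)$ negative eigenvalues.}
\end{equation}
All algorithms below are deterministic. They output the members of a cluster cover one after another, possibly with repetitions.

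\subsection{Reduction to boolean variables}

We use the nested translation from \cite[Subsection 2.6.1]{Ku11}, and check that it respects clusters.

\begin{lem}\label{lem:nested}
From a generalised clause-set $F$ one can compute in polynomial time a boolean clause-set $F'$ with $\sum_{v \in \var(F)} (|\dom(v)|-1)$ variables and $\CM(F') = \CM(F)$. There is a polynomial-time map $\pi$ on assignments which takes every cluster cover of $F'$ to a cluster cover of $F$.
\end{lem}
\begin{proof}
For $\dom(v) = \{1,\dots,d\}$ take boolean variables $v_1,\dots,v_{d-1}$. Replace the literal $(v,a)$ by the literals $\ol{v_1},\dots,\ol{v_{a-1}},v_a$, where $v_a$ is omitted for $a = d$. The replacements for $a < b$ conflict exactly in $v_a$, and so the conflict matrix is preserved. Let $\pi(\alpha)(v)$ be the least $a<d$ with $\alpha(v_a) = 0$, or $d$ if there is none. Then $\alpha$ falsifies the replacement of $(v,a)$ iff $\pi(\alpha)(v) = a$. Hence $\alpha$ solves $F'$ iff $\pi(\alpha)$ solves $F$. The map $\pi$ is onto, and it sends adjacent assignments to equal or adjacent ones. So the preimage of a cluster is a non-empty union of clusters.
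\end{proof}

The translation at most doubles $N$. Thus the theorems are stated for generalised clause-sets, while in their proofs, and in the lemmas preparing them, \emph{all clause-sets are boolean}.

\subsection{Ordered matchings}

An \textbf{ordered matching} of length $k$ in a graph $G$ is a sequence of edges $(D_1,E_1),\dots,(D_k,E_k)$ such that for $i<j$ the vertex $D_i$ is adjacent to neither $D_j$ nor $E_j$. If also $E_i$ is adjacent to neither of them, then the matching is \textbf{induced}. The maximal lengths are denoted by $\om(G)$ and $\im(G)$. So $\im(G) \le \om(G)$, and neither number increases when vertices are deleted.

\begin{lem}\label{lem:om}
Consider a clause-set $F$ and $G \sse F$.
\begin{enumerate}
\item\label{it:dom} Given an ordered matching of length $\om(G)$ in $G$, every non-isolated vertex of $G$ is adjacent to one of its vertices.
\item\label{it:omw} $\om(F) \le w(F)$.
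\item\label{it:multi} If $F$ is multihitting, then $\om(F) \le 1$.
\end{enumerate}
\end{lem}
\begin{proof}
In Part \ref{it:dom}, a vertex violating the assertion, together with any of its neighbours, could be put in front of the matching.

For Part \ref{it:omw} take an ordered matching of length $k$. The conflict numbers of $D_1,\dots,D_k$, $E_1,\dots,E_k$ form a matrix $\left(\begin{smallmatrix} 0 & T \\ T\tr & *\end{smallmatrix}\right)$, where $T$ is triangular with positive diagonal. This matrix is non-singular, and its quadratic form vanishes on a subspace of dimension $k$. Hence it has $k$ eigenvalues of each sign, and $k \le w(F)$ by \eqref{eq:inertia}.

Part \ref{it:multi} holds since in a complete multipartite graph every vertex is adjacent to an end of every edge.
\end{proof}

\section{Searching for a cluster}
\label{sec:tools}

In Subsection \ref{sec:crit} we introduce the invariant maintained by the search, and in Subsection \ref{sec:weights} the measure of its progress.

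\subsection{Regions and critical clauses}
\label{sec:crit}

Consider a partial assignment $\vp$. A variable, or a literal on it, is \textbf{free} if $\vp$ does not assign it. A clause is \textbf{open} if $\vp$ does not satisfy it, and $G|\vp$ is the set of open clauses in $G$. We never shorten clauses. Two open clauses can conflict only in free variables.

A \textbf{$\vp$-region} is a connected component of the graph induced by the solutions extending $\vp$. A clause $D$ is \textbf{critical at $\alpha$ with $x$} if $x$ is the only literal of $D$ which is true under the solution $\alpha$. For a $\vp$-region $R$ let $\crit_\vp(R)$ be the set of clauses which are critical at some $\alpha \in R$ with a free literal. These clauses are open.

A \textbf{state} is a pair $(\vp,G)$ with $G \sse F|\vp$. It \textbf{leads to} the cluster $\Omega$ via $R$ if $R$ is a $\vp$-region with
\[
  R \sse \Omega \quad\text{and}\quad \crit_\vp(R) \sse G.
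\]
So $(\emptyset,F)$ leads to every cluster. If $\vp$ is total and $(\vp,G)$ leads to $\Omega$, then $\vp \in \Omega$.

\begin{lem}\label{lem:push}
Assume that $(\vp,G)$ leads to $\Omega$ via $R$.
\begin{enumerate}
\item\label{it:persist} If some $\alpha \in R$ extends $\psi \supseteq \vp$, then $(\psi, G|\psi)$ leads to $\Omega$ via the $\psi$-region $R'$ of $\alpha$, and $\crit_\psi(R') \sse \crit_\vp(R)$.
\item\label{it:push} Let $X$ be a set of free literals without a complementary pair. Then there is $\alpha \in R$ such that for every $x \in X$ which is false under $\alpha$, some clause of $G$ is critical at $\alpha$ with $\ol x$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{it:persist} follows from $R' \sse R$, since a literal which is free for $\psi$ is free for $\vp$. For Part \ref{it:push} choose $\alpha \in R$ satisfying as many literals of $X$ as possible. Let $x \in X$ be false under $\alpha$. Flipping its variable does not give a solution, as that solution would lie in $R$. So some clause is critical at $\alpha$ with $\ol x$, and it belongs to $\crit_\vp(R) \sse G$.
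\end{proof}

For $x \in D$ let $\beta_{D,x}$ be the partial assignment which makes $x$ true and the other literals of $D$ false. If $D$ is open and $x$ is free, then $\beta_{D,x}$ is compatible with $\vp$. If $D$ is critical at $\alpha$ with $x$, then $\alpha$ extends $\beta_{D,x}$.

\begin{lem}\label{lem:boundary}
If a clause $E$ is not satisfied by $\beta_{D,x}$, then $\cf(D,E) \le 1$, and $\cf(D,E) = 1$ implies $\ol x \in E$.
\end{lem}
\begin{proof}
For every $z \in D \setminus \{x\}$ the literal $\ol z$ is true under $\beta_{D,x}$, whence $\ol z \notin E$.
\end{proof}

\subsection{Weights}
\label{sec:weights}

Fix an integer $s \ge 1$ and $G_0 \sse F$. A \textbf{run} starts with $G = G_0$ and with weight $\mu(C) = 1$ for all $C \in G$. We write $\mu(S)$ for the total weight of $S \sse G$. The run consists of finitely many steps of two kinds. A \emph{deletion} removes some clauses from $G$. A \emph{doubling} doubles the weights in a set $S \sse G$ with $\mu(S) < \mu(G)/(4s)$.

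\begin{lem}\label{lem:weights}
Assume that one of the following holds for a run.
\begin{enumerate}
\item[\textup{(O)}] $\om(G_0) \le s$, and every doubled set is $\Gamma_G(D)$ for a non-isolated vertex $D$ of the current $G$.
\item[\textup{(I)}] $\im(G_0) \le s$, and every doubled set is $\Gamma_G(D) \cup \Gamma_G(E)$ for an edge $DE$ of the current $G$.
\end{enumerate}
Then there are at most $11 s \ln N$ doublings, and $\mu(G) \le N^4$ throughout. For $0 < \rho \le 1$, at most $1 + (4/\rho) \ln N$ deletions remove at least a fraction $\rho$ of the weight of a non-empty $G$.
\end{lem}
\begin{proof}
We first select at most $2s$ clauses such that every doubled set contains one of them. Go through the doublings from the last to the first. Whenever the doubled set $S$ contains no clause selected so far, select two clauses: in case (O) the clause $D$ and one of its neighbours in $S$, and in case (I) the clauses $D$ and $E$. Now $S$ contains a selected clause. The clauses selected for later doublings belong to the current $G$, since $G$ only shrinks. As they are not in $S$, they are not adjacent to $D$, and in case (I) not adjacent to $E$ either. So the selected pairs, in the order of time, form an ordered resp.\ induced matching in $G_0$. Hence there are at most $s$ pairs.

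Let $T \ge 1$ be the number of doublings. Some selected clause is doubled at least $T/(2s)$ times. Every doubling multiplies $\mu(G)$ by at most $e^{1/(4s)}$, and so right after the last doubling of that clause we have
\[
  2^{T/(2s)} \le \mu(G) \le N e^{T/(4s)}.
\]
Since $\frac12 \ln 2 - \frac14 > \frac1{11}$, we get $T \le 11 s \ln N$. Thus all doublings together multiply $\mu(G)$ by at most $N^3$. If there are $d$ deletions of the stated kind, then just before the last one $1 \le \mu(G) \le N^4 e^{-\rho(d-1)}$.
\end{proof}

Search trees will be counted as follows. If the product of the numbers of children along every path from the root to a leaf is at most $B$, then there are at most $B$ leaves. Indeed, a uniform random descent reaches each leaf with probability at least $1/B$.

\section{Bounded conflict numbers}
\label{sec:bounded}

This section treats states $(\vp_0,G_0)$ with
\begin{equation}\label{eq:tame}
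  \om(G_0) \le s \qquad\text{and}\qquad \cf(C,D) \le \Delta \ \text{ for all } C,D \in G_0,
\end{equation}
for given integers $s,\Delta \ge 1$. Nothing is assumed about the clauses outside $G_0$.

\subsection{The search tree}

Let
\[
  K := 2s\Delta, \qquad \ve := \frac{1}{32 s K}.
\]
Every node carries a state $(\vp,G)$ and weights $\mu$ on $G$. At the root we have $(\vp_0,G_0)$ with all weights $1$. \emph{Extending to $\psi$} means creating the child $(\psi,G|\psi)$ with unchanged weights. For a free literal $x$ let $\mu(x)$ be the weight of the clauses of $G$ containing $x$. We call $x$ \textbf{heavy} if $\mu(x) \ge \ve\mu(G)$, and \textbf{light} otherwise. At each node the first applicable rule is used.

\begin{description}
\item[Rule 1.] If some clause of $G$ has no free literal, stop. Otherwise, if no variable is free, output $\vp$ provided it is a solution of $F$, and stop.
\item[Rule 2.] If $x$ is a free literal such that $\ol x$ occurs in no clause of $G$, extend by making $x$ true.
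\end{description}
If neither rule applies, then $G$ is non-empty and has no isolated vertex.
\begin{description}
\item[Rule 3.] If $\mu(\Gamma_G(D)) < \mu(G)/(4s)$ for some $D \in G$, create one child by doubling the weights in $\Gamma_G(D)$.
\item[Rule 4.] If both literals of some free variable are heavy, create two children by assigning this variable in both ways.
\end{description}
The last rule needs some preparation.

\begin{lem}\label{lem:blocks}
Assume that none of Rules 1--4 applies. Then one can find in polynomial time a clause $C \in G$ and pairwise disjoint non-empty subsets $X_1,\dots,X_{2K}$ (``blocks'') of
\[
  X := \{x : x \text{ is light and } \ol x \in C\}
\]
with the following property: for any $K$ of the blocks, the clauses of $G$ meeting their union have weight at least $\mu(G)/(32s)$.
\end{lem}
\begin{proof}
Draw $C,E \in G$ independently, with probabilities proportional to the weights. As Rule 3 does not apply, they are adjacent with probability at least $1/(4s)$. As Rule 4 does not apply, in that case $E$ contains a light literal whose complement is in $C$, or the same holds with $C$ and $E$ exchanged. These two events are equally likely. So for some $C$, which we find by trying all, the clauses meeting $X$ have weight at least $\mu(G)/(8s) = 4K\ve\mu(G)$.

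Order $X$, and charge the weight of every clause meeting $X$ to its first literal in $X$. Every literal receives less than $\ve\mu(G)$. Form blocks of consecutive literals, closing a block as soon as its charge reaches $\ve\mu(G)$. A block then has charge less than $2\ve\mu(G)$, and so at least $2K$ blocks are completed. No clause is charged twice. Thus the clauses meeting any $K$ blocks have weight at least $K\ve\mu(G) = \mu(G)/(32s)$.
\end{proof}

\begin{description}
\item[Rule 5.] Take $C$, $X$ and the blocks from Lemma \ref{lem:blocks}, and create children of two types.
\begin{enumerate}
\item[(a)] For every choice of $K$ blocks, extend by making all their literals true.
\item[(b)] For every choice of distinct $x_0,\dots,x_K \in X$ and of $D_0,\dots,D_K \in G$ with $\ol{x_i} \in D_i$, such that the assignments $\beta_{D_i,\ol{x_i}}$ are compatible, extend to $\vp \cup \bigcup_i \beta_{D_i,\ol{x_i}}$.
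\end{enumerate}
\end{description}

\subsection{Correctness and running time}

Children of type (b) are numerous, but a path can use them only $s$ times.

\begin{lem}\label{lem:drop}
If $(\psi,G')$ is a child of $(\vp,G)$ of type \textup{(b)}, then $\om(G') < \om(G)$.
\end{lem}
\begin{proof}
Otherwise $G'$ contains an ordered matching of length $\om(G) \le s$. Let $Z \sse G'$ be its set of at most $2s$ clauses. No $D_i$ is isolated in $G$, and so by Lemma \ref{lem:om}, Part \ref{it:dom}, it has a neighbour in $Z$. This neighbour is not satisfied by $\beta_{D_i,\ol{x_i}}$, and therefore contains $x_i$ by Lemma \ref{lem:boundary}. So each of the $2s\Delta+1$ literals $x_i$ occurs in $Z$, and some $E \in Z$ contains more than $\Delta$ of them. All $\ol{x_i}$ are in $C$. Hence $\cf(C,E) > \Delta$, contradicting \eqref{eq:tame}.
\end{proof}

\begin{lem}\label{lem:search}
For a state $(\vp_0,G_0)$ fulfilling \eqref{eq:tame}, the search takes time $N^{O(s^2\Delta)}$. It outputs only solutions of $F$, and at least one from every cluster to which $(\vp_0,G_0)$ leads.
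\end{lem}
\begin{proof}
Every path from the root is a run of type (O) in Lemma \ref{lem:weights}. Rules 2, 4 and 5 assign at least one variable. So the depth is at most $N + 11s\ln N$.

Let a node $(\vp,G)$ lead to $\Omega$ via $R$. Then $\vp$ falsifies no clause. So if Rule 1 applies, then $\vp$ is total, lies in $\Omega$, and is output. For the other rules we show that some child leads to $\Omega$. This is clear for Rule 3. For the remaining rules it suffices, by Lemma \ref{lem:push}, Part \ref{it:persist}, to find $\alpha \in R$ extending the assignment of some child. For Rule 4 any $\alpha \in R$ will do. For Rule 2 apply Lemma \ref{lem:push}, Part \ref{it:push}, to the set $\{x\}$.

For Rule 5 apply the same part to $X$, which has no complementary pair since $C$ is a clause. If at most $K$ literals of $X$ are false under the resulting $\alpha$, then at least $K$ of the $2K$ blocks contain only true literals, and $\alpha$ extends a child of type (a). Otherwise take $K+1$ false literals $x_i \in X$ and clauses $D_i \in G$ critical at $\alpha$ with $\ol{x_i}$. Then $\alpha$ extends all $\beta_{D_i,\ol{x_i}}$, and so it extends a child of type (b).

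To count the leaves, regard Rule 5 as a choice of the type, followed by a choice of a child of that type. Along any path the following factors contribute to the product of the numbers of children.
\begin{itemize}
\item Rule 4 deletes at least a fraction $\ve$ of the weight. By Lemma \ref{lem:weights} it is used $O(sK\log N)$ times, with a factor $2$ each time.
\item Type (a) deletes at least a fraction $1/(32s)$. It is used $O(s \log N)$ times, with a factor of at most $2 \cdot 4^K$ each time.
\item Type (b) is used at most $s$ times by Lemma \ref{lem:drop}, with a factor of at most $2N^{2K+2}$ each time.
\end{itemize}
So there are $N^{O(sK)}$ leaves. The weights are integers of at most $N^4$, and the children of a node are generated in time $N^{O(K)}$. As $sK = 2s^2\Delta$, the assertion follows.
\end{proof}

Starting from $(\emptyset,F)$ we obtain:

\begin{thm}\label{thm:bounded}
Let $s,\Delta \ge 1$. For generalised clause-sets $F$ with $\om(F) \le s$ and all conflict numbers at most $\Delta$, a cluster cover can be computed in time $N^{O(s^2\Delta)}$.
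\end{thm}

\section{Bounded rank}
\label{sec:rank}

The conflict numbers of $F$ are now arbitrary. In Subsection \ref{sec:chains} we reach condition \eqref{eq:tame} by a sequence of guesses. The length of this sequence is bounded by means of $h(F)$ in Subsection \ref{sec:herm}, and by means of $w(F)$ in Subsection \ref{sec:hyp}.

\subsection{Chains}
\label{sec:chains}

Let $\Delta \ge 1$. A \textbf{$\Delta$-chain} of length $k$ is a sequence $(D_1,E_1),\dots,(D_k,E_k)$ of pairs of clauses of $F$ such that $L_i := \cf(D_i,E_i) > \Delta$ for all $i$, and
\begin{equation}\label{eq:chain}
  \cf(D_i,C) \le 1 \quad\text{and}\quad \cf(E_i,C) \le L_i \qquad\text{for } i<j \text{ and } C \in \{D_j,E_j\}.
\end{equation}
Every initial segment of a $\Delta$-chain is a $\Delta$-chain.

\begin{lem}\label{lem:chains}
If $\om(F) \le s$ and every $\Delta$-chain has length at most $k$, then a cluster cover of $F$ can be computed in time $N^{O(k+s^2\Delta)}$.
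\end{lem}
\begin{proof}
We build a tree of states with root $(\emptyset,F)$. A node $(\vp,G)$ has one child for every choice of $D,E \in G$ with $\cf(D,E) > \Delta$ and of a free literal $x \in D$, namely
\[
  \psi := \vp \cup \beta_{D,x}, \qquad G' := \{C \in G|\psi : \cf(E,C) \le \cf(D,E)\}.
\]
By Lemma \ref{lem:boundary} the pairs $(D,E)$ chosen along a path form a $\Delta$-chain. So the depth is at most $k$, and every node has at most $N^3$ children. At \emph{every} node $(\vp,G)$ we form
\[
  G^\circ := \{D \in G : \cf(D,E) \le \Delta \text{ for all } E \in G\}.
\]
The state $(\vp,G^\circ)$ fulfils \eqref{eq:tame}, and we run the search of Lemma \ref{lem:search} on it. The total time is as claimed.

Consider a cluster $\Omega$. The root leads to $\Omega$, so there is a deepest node $(\vp,G)$ which leads to $\Omega$, say via $R$. Let $L$ be the maximum of $\cf(D,E)$ over $D \in \crit_\vp(R)$ and $E \in G$, with $L := 0$ if there are no such pairs. Suppose that $L > \Delta$, and let $D,E$ attain the maximum. The clause $D$ is critical at some $\alpha \in R$ with a free literal $x$. Consider the child $(\psi,G')$ given by $D,E,x$, and the $\psi$-region $R'$ of $\alpha$. By Lemma \ref{lem:push}, Part \ref{it:persist}, every $C \in \crit_\psi(R')$ lies in $G|\psi$ and in $\crit_\vp(R)$. The maximality of $L$ gives $\cf(E,C) \le L$, that is, $C \in G'$. So this child also leads to $\Omega$, a contradiction.

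Hence $L \le \Delta$, which means $\crit_\vp(R) \sse G^\circ$. Thus $(\vp,G^\circ)$ leads to $\Omega$, and a member of $\Omega$ is output.
\end{proof}

\subsection{The conjecture of Galesi and Kullmann}
\label{sec:herm}

\begin{lem}\label{lem:herm}
If $\CM(F)$ has rank $r$, then every $1$-chain has length at most $r(r+3)/2$.
\end{lem}
\begin{proof}
For a $1$-chain of length $k$ let $c_{ij} := \cf(D_i,E_j)$. We have $c_{ij} \in \{0,1\}$ for $i<j$, and $c_{ii} \ge 2$. So the matrix $(c_{ij}^2 - c_{ij})$ is triangular with positive diagonal, and has rank $k$. On the other hand $c_{ij} = \langle u_i,v_j\rangle$ for suitable $u_i,v_j \in \mathbb R^r$. Thus $c_{ij}^2 - c_{ij}$ is a linear combination, with coefficients depending only on $j$, of the $r(r+1)/2 + r$ monomials of degree $1$ or $2$ in the coordinates of $u_i$. This bounds the rank.
\end{proof}

\begin{thm}\label{thm:herm}
Let $h \ge 1$. For generalised clause-sets $F$ with $h(F) \le h$, a cluster cover can be computed in time $N^{O(h^2)}$. In particular, satisfiability is decidable in polynomial time for bounded hermitian rank.
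\end{thm}
\begin{proof}
We have $\om(F) \le h$ by Lemma \ref{lem:om}, and $\CM(F)$ has rank at most $2h$. By Lemma \ref{lem:herm} we can apply Lemma \ref{lem:chains} with $s = h$, $\Delta = 1$ and $k = 2h^2+3h$.
\end{proof}

For hypergraph transversals the exponent becomes linear.

\begin{corol}\label{cor:dual}
Let $\mathcal A,\mathcal B$ be non-empty hypergraphs such that the matrix $(|A \cap B|)_{A \in \mathcal A, B \in \mathcal B}$ has only positive entries and has rank $r$. In time $N^{O(r)}$, where $N$ is the input size, one can find a transversal of $\mathcal A$ containing no edge of $\mathcal B$, or decide that there is none.
\end{corol}
\begin{proof}
These transversals are the solutions of the clause-set with a positive clause for each $A \in \mathcal A$ and a negative clause for each $B \in \mathcal B$. It is bihitting, and so $s = 1$ suffices. In a $1$-chain consider the pairs with $D_i$ positive, and thus $E_i$ negative. For these pairs $\cf(D_i,E_j) = 1$ if $i<j$. So the matrix $(\cf(D_i,E_j)-1)$ is triangular with positive diagonal, and its rank is at most $r+1$. Hence there are at most $r+1$ such pairs, and likewise at most $r+1$ pairs with $D_i$ negative. Apply Lemma \ref{lem:chains}.
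\end{proof}

\subsection{Bounding only one sign}
\label{sec:hyp}

If only $w(F)$ is bounded, then the rank of $\CM(F)$ can be arbitrary, and Lemma \ref{lem:herm} is of no use. We show instead that for large $\Delta$ a chain is, after scaling, close to an ordered matching. This is where the second inequality in \eqref{eq:chain} is needed.

Let $\|P\|^2$ be the sum of the squares of the entries of a matrix $P$. The Hoffman--Wielandt inequality \cite{HW} states that real symmetric matrices $Q,Q_0$ of equal order, with eigenvalues listed in decreasing order, fulfil $\sum_i (\lambda_i(Q)-\lambda_i(Q_0))^2 \le \|Q-Q_0\|^2$.

\begin{lem}\label{lem:hyp}
Let $w \ge 1$ be an integer with $w(F) \le w$. Let $k := 8w\lceil\log_2 2w\rceil$ and $\Delta := 32k$. Then $F$ has no $\Delta$-chain of length $k$.
\end{lem}
\begin{proof}
With $\ell := \lceil\log_2 2w\rceil$ we have $\log_2 k \le 2 + \ell + \log_2 \ell \le 3\ell$. Hence $k^{2w} < 2^k$, and also $k \ge 2w$.

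Assume there is such a chain. Write $M := \CM(F)$, let $e_C \in \mathbb R^F$ be the unit vector of the clause $C$, and put
\[
  a_i := \Delta^{-1/4}\, e_{D_i}, \qquad b_i := \Delta^{1/4} L_i^{-1}\, e_{E_i} \qquad (1 \le i \le k).
\]
Let $Q := S\tr M S$, where $S$ has the columns $a_1,\dots,a_k,b_1,\dots,b_k$. The entries of $Q$ are non-negative, its diagonal is zero, and $a_i\tr M b_i = 1$. For $i<j$, condition \eqref{eq:chain} and $L_j > \Delta$ give
\[
  a_i\tr M a_j \le \Delta^{-1/2}, \qquad
  b_i\tr M b_j \le \Delta^{1/2}/L_j \le \Delta^{-1/2}, \qquad
  a_i\tr M b_j \le 1/L_j \le \Delta^{-1/2}, \qquad
  a_j\tr M b_i \le 1.
\]
Let $T_{ij} := a_i\tr M b_j$ for $i \ge j$ and $T_{ij} := 0$ for $i<j$, and let $Q_0 := \left(\begin{smallmatrix} 0 & T \\ T\tr & 0\end{smallmatrix}\right)$. All entries of $Q-Q_0$ lie in $[0,\Delta^{-1/2}]$, and therefore
\[
  \|Q-Q_0\|^2 \le 4k^2/\Delta = k/8.
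\]
Let $\tau_1 \ge \dots \ge \tau_k$ be the singular values of $T$. The matrix $T$ is triangular with unit diagonal and entries in $[0,1]$. So $\prod_i \tau_i = 1$ and $\tau_1 \le \|T\| \le k$. Both $Q_0$ and $-Q_0$ have the eigenvalues $\pm\tau_1,\dots,\pm\tau_k$.

By \eqref{eq:inertia}, one of $Q$ and $-Q$ has at most $w$ positive eigenvalues. Compare this matrix with $Q_0$ resp.\ $-Q_0$. For $w < i \le k$ its $i$-th eigenvalue is at most $0$, and so the Hoffman--Wielandt inequality yields
\[
  \sum_{i=w+1}^k \tau_i^2 \le \frac k8 \le \frac{k-w}{4}.
\]
By the inequality of the arithmetic and geometric means, $\prod_{i>w}\tau_i^2 \le 4^{-(k-w)} \le 2^{-k}$. We arrive at the contradiction $1 = \prod_i \tau_i^2 \le k^{2w}\, 2^{-k} < 1$.
\end{proof}

\begin{thm}\label{thm:hyp}
Let $w \ge 1$. For generalised clause-sets $F$ whose conflict matrix has at most $w$ positive \emph{or} at most $w$ negative eigenvalues, a cluster cover can be computed in time $N^{O(w^3\log 2w)}$. In particular, such $F$ have at most $N^{O(w^3\log 2w)}$ clusters, and their satisfiability is decidable within this time.
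\end{thm}
\begin{proof}
By Lemma \ref{lem:om} we have $\om(F) \le w$. Apply Lemma \ref{lem:chains} with $s = w$ and with $k,\Delta = O(w\log 2w)$ from Lemma \ref{lem:hyp}.
\end{proof}

\subsection{Lower bounds}

The dependence of the exponents on the parameters is necessary. The following reduction is of a standard type; compare \cite{GS} for hardness in the treewidth of the conflict graph.

\begin{lem}\label{lem:lower}
Satisfiability is \textup{W[1]}-hard in each of the parameters $h(F)$, $w(F)$ and $\om(F)$, already for boolean clause-sets with conflict numbers at most $2$. For all $k,t \ge 1$ there is such a clause-set with $h(F) \le k$, $N = O(kt^2)$ and $t^k$ clusters.
\end{lem}
\begin{proof}
Given a graph whose vertex set is partitioned into independent sets $V_1,\dots,V_k$, it is W[1]-hard in $k$ to decide whether it has a clique of size $k$ \cite{FHRV}. Use the vertices as variables. Take the $k$ positive clauses $V_i$, and the clause $\{\ol u,\ol v\}$ for every pair of distinct non-adjacent vertices. The solutions are exactly the cliques of size $k$, and no two of them are adjacent in the solution graph. The quadratic form of $\CM(F)$ vanishes on the subspace spanned by the negative clauses, which has codimension $k$. Hence $\om(F) \le w(F) \le h(F) \le k$. For the second assertion take the complete $k$-partite graph with parts of size $t$.
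\end{proof}

\section{Conflict graphs without large induced matchings}
\label{sec:induced}

We now assume nothing about the entries or the eigenvalues of $\CM(F)$. Excluding a large induced matching leaves a graph with only polynomially many maximal independent sets \cite{BY}. For clusters there is a quasi-polynomial analogue.

\begin{thm}\label{thm:induced}
Let $s \ge 1$. For generalised clause-sets $F$ with $\im(F) \le s$, a cluster cover can be computed in time $N^{O(s\log N)}$.
\end{thm}
\begin{proof}
We search as in Section \ref{sec:bounded}, starting from $(\emptyset,F)$. Rules 1 and 2 are kept. Rule 3 is replaced by the following: if $G$ has an edge $DE$ such that $\Gamma_G(D) \cup \Gamma_G(E)$ has weight less than $\mu(G)/(4s)$, double the weights in this set. Every path is then a run of type (I) in Lemma \ref{lem:weights}.

Assume that none of these three rules applies. Call $D \in G$ \emph{low} if $\mu(\Gamma_G(D)) < \mu(G)/(8s)$. No two low clauses are adjacent. In this proof a free literal $x$ is \emph{heavy} if $\mu(x) \ge \mu(G)/(16s)$. We form a set $X$ with exactly one literal for every free variable $v$.
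\begin{itemize}
\item If $v$ has a heavy literal, take the complement of a heavy literal of $v$.
\item Otherwise, if a literal of $v$ occurs in a low clause, take this literal. It is unique, since low clauses do not clash.
\item Otherwise take either literal.
\end{itemize}
One child makes all of $X$ true, and is a leaf. The other children extend to $\vp \cup \beta_{D,z}$, for all $D \in G$ and free $z \in D$ for which this deletes at least a fraction $1/(16s)$ of the weight. By Lemma \ref{lem:weights} a path contains $O(s\log N)$ such branchings, each with at most $N^2+1$ children. This gives the time bound.

Let $(\vp,G)$ lead to $\Omega$ via $R$, and take $\alpha \in R$ for $X$ as in Lemma \ref{lem:push}, Part \ref{it:push}. It remains to show that $\alpha$ extends the assignment of a child. If $\alpha$ makes all of $X$ true, we are done. Otherwise some $D \in G$ is critical at $\alpha$ with $\ol x$ for some $x \in X$, and $\alpha$ extends $\vp \cup \beta_{D,\ol x}$. We check that this assignment deletes enough weight. If $\ol x$ is heavy, this is clear, since all clauses containing $\ol x$ are satisfied. If $\ol x$ is not heavy, then by the choice of $X$ neither is $x$. Moreover $D$ is not low, because $\ol x \in D$ and $\ol x \notin X$. By Lemma \ref{lem:boundary} all neighbours of $D$ not containing $x$ are satisfied, and their weight is at least $\mu(G)/(8s) - \mu(G)/(16s)$.
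\end{proof}

\begin{corol}\label{cor:dich}
Let $\mathcal G$ be a class of graphs closed under isomorphism and induced subgraphs. Exactly one of the following holds for the generalised clause-sets with conflict graph in $\mathcal G$.
\begin{enumerate}
\item For every $t \ge 1$ one of them has $2t$ boolean variables, $2t$ clauses and $2^t$ clusters.
\item They have $N^{O(\log N)}$ clusters, and a cluster cover is computable in time $N^{O(\log N)}$.
\end{enumerate}
The first case holds iff $\mathcal G$ contains the disjoint union of $t$ edges for every $t$.
\end{corol}
\begin{proof}
The clauses $\{u_i,v_i\}$ and $\{\ol{u_i},\ol{v_i}\}$ for $1 \le i \le t$ have $t$ disjoint edges as their conflict graph, and they have $2^t$ pairwise non-adjacent solutions. If one of these graphs is missing from $\mathcal G$, then $\im$ is bounded on $\mathcal G$, and Theorem \ref{thm:induced} applies. The two cases obviously exclude each other.
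\end{proof}

In \cite[Subsection 2.4.2]{Ku11} quasi-polynomial time is obtained for bihitting clause-sets, and the case of more parts is left open. Lemma \ref{lem:om}, Part \ref{it:multi}, together with Theorems \ref{thm:induced} and \ref{thm:bounded}, gives:

\begin{corol}\label{cor:multi}
Satisfiability of multihitting generalised clause-sets is decidable in time $N^{O(\log N)}$. If all conflict numbers are at most $\Delta \ge 1$, it is decidable in time $N^{O(\Delta)}$.
\end{corol}

\section{Conclusion and open problems}
\label{sec:open}

Subsection 2.7.2 of \cite{Ku11} lists four conjectures on conflicts. The first, on multihitting clause-sets, is unlikely in general by \cite{KKW}, but holds for bounded conflict numbers by Corollary \ref{cor:multi}. The second is proved by Theorem \ref{thm:herm}. The fourth is the Alon--Saks--Seymour conjecture, which Huang and Sudakov refuted \cite{HS}. We settle the third before turning to open problems.

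\subsection{Exact clause-sets for distance matrices}

The \emph{deficiency} of $F$ is $c(F) - \sum_v (|\dom(v)|-1)$, the sum ranging over the occurring variables. A clause-set is \emph{exact} if no clause-set with the same conflict matrix has larger deficiency. Winkler's squashed cube theorem \cite{Wi} says that an exact clause-set whose conflict matrix is the distance matrix of a connected graph has deficiency at least $1$. Conjecture 2.7.3 of \cite{Ku11} asserts that such a clause-set is even \emph{matching lean}. For boolean clause-sets this means that no non-trivial partial assignment satisfies all the clauses it touches, using a different variable for each of them.

\begin{lem}
There is an exact boolean clause-set which is not matching lean, and whose conflict matrix is the distance matrix of $K_{2,3}$.
\end{lem}
\begin{proof}
Take
\[
  A = \{p,q\},\quad B = \{\ol p,\ol q\},\quad C_1 = \{p,\ol q,u,v\},\quad C_2 = \{p,\ol q,\ol u,\ol v\},\quad C_3 = \{\ol p,q\}.
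\]
The conflict numbers are $2$ within $\{A,B\}$ and within $\{C_1,C_2,C_3\}$, and $1$ between these sets, as required. The assignment $u \mapsto 1$, $v \mapsto 0$ touches only $C_1$ and $C_2$, and satisfies them by different variables.

For exactness it suffices, by Lemma \ref{lem:nested}, that three boolean variables can not realise this matrix. This is known \cite{GP}, and we include the argument. A variable causes at most two of the six conflicts among $C_1,C_2,C_3$. So there are exactly three variables, each occurring in all $C_i$ and having an exceptional sign in exactly one of them. Every pair has two conflicts, so after renaming, $C_i$ contains variable $i$ negatively and the other two positively. A further clause has, with the $C_i$ together, one conflict per positive literal and two per negative literal. To have three in total, it must consist of the three positive literals, or of a negative literal on some variable $i$ and one positive literal. In the second case it has no conflict with $C_i$. Thus $A = B$, contradicting $\cf(A,B) = 2$.
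\end{proof}

\subsection{Open problems}

\begin{enumerate}
\item By Lemma \ref{lem:lower} the exponent for the number of clusters is at least linear in $h(F)$ and $w(F)$. Can the exponents in Theorems \ref{thm:herm} and \ref{thm:hyp} be made linear, as in Corollary \ref{cor:dual}?
\item Does Theorem \ref{thm:bounded} remain true, with some exponent depending only on $s$ and $\Delta$, if $\om(F)$ is replaced by $\im(F)$? The step which does not carry over is Lemma \ref{lem:drop}.
\item Let $\iota(F)$ be the largest rank of a set of rows of $\CM(F)$ belonging to pairwise non-clashing clauses. Then $\iota(F) \le w(F)$, and $\iota(F) \le 1$ for all hitting clause-sets, which are decided by counting \cite{Iw}. Is satisfiability decidable in polynomial time for bounded $\iota(F)$?
\item Our search moves solutions within their clusters, and does not obviously translate into resolution. Do unsatisfiable clause-sets of bounded hermitian rank have resolution refutations of polynomial size?
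\end{enumerate}

\end{document}
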